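# THE EXACT EHRENFEST TIME FOR THE SEMICLASSICAL APPROXIMATION OF QUANTUM FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\mathcal H$ be a smooth Hamiltonian on $\mathbb R^{2n}$, of at most quadratic growth, whose flow expands at rate at most $\lambda$, and let $\mu=\hbar e^{3\lambda|t|/2}$. We prove that for $\mu\le1$ a Heisenberg observable differs in operator norm from the first $N$ terms of its semiclassical expansion by at most $C_N\mu^{2N}$. For holomorphic data the bound is $(CN\mu)^{2N}$, and a suitable $N$ makes it $Ce^{-c/\mu}$. The dependence on $\hbar$, $t$ and $N$ is optimal, already for the pendulum, and no other linear quantization improves the leading-order error for all flows. The Ehrenfest time is therefore $\frac{2}{3\lambda}|\log\hbar|$, up to a bounded term.*

## 1. Introduction and statement of the results

Write $z=(x,\xi)\in\mathbb R^{2n}$, $J(x,\xi)=(\xi,-x)$ and $\omega(u,v)=Ju\cdot v$. Let $\mathcal H$ be a smooth real Hamiltonian and $\phi^t$ the flow of $J\nabla\mathcal H$. Let $b\in C_b^\infty$ be an observable, that is, a complex function bounded together with all its derivatives. For $0<\hbar\le1$ the Weyl quantization
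$$Op(b)u(x)=(2\pi\hbar)^{-n}\iint b\Big(\frac{x+y}2,\xi\Big)e^{i(x-y)\cdot\xi/\hbar}u(y)\,dy\,d\xi$$
defines $H=Op(\mathcal H)$, $B=Op(b)$, $U(t)=e^{itH/\hbar}$ and the Heisenberg observable $B_t=U(t)BU(-t)$. All operator norms are taken on $L^2(\mathbb R^n)$.

Chirikov and Zaslavsky predicted that the classical flow governs $B_t$ for a time of order $|\log\hbar|$, the Ehrenfest time, and no longer (see [BGP]). The approximation in question is the following. The operator $\frac i\hbar[H,Op(f)]$ has the formal symbol $\sum_{k\ge0}\hbar^{2k}P_kf$, where
$$P_kf(z)=\frac{(-1/4)^k}{(2k+1)!}\,\omega(\nabla_z,\nabla_w)^{2k+1}\mathcal H(z)f(w)\big|_{w=z}.$$
The Heisenberg equation is thus solved formally by $\sum\hbar^{2j}b_j^t$, with $\partial_tb_j^t=\sum_{k=0}^jP_kb^t_{j-k}$. Explicitly,
$$b_0^t=b\circ\phi^t,\qquad b_j^t=\sum_{k=1}^j\int_0^t\big(P_kb_{j-k}^{t-s}\big)\circ\phi^s\,ds.\tag{1.1}$$
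These coefficients do not depend on $\hbar$. We set
$$B_j^t=Op(b_j^t),\qquad R_N^t=B_t-\sum_{j<N}\hbar^{2j}B_j^t .$$

Let $\lambda$ bound the expansion rate of the flow. Bambusi, Graffi and Paul [BGP] obtained logarithmic times for holomorphic data and a variant of (1.1), with a remainder growing like $e^{CN^2\lambda t}$. Bouzouina and Robert [BR] made the exponent linear in $N$ for smooth data, and proved that $B_t$ is an analytic observable for holomorphic data. Their remainder estimate has the form $C_N(\hbar^2e^{3\lambda t})^Ne^{C(n)\lambda t}$. It reaches $t=(\frac23-\varepsilon)|\log\hbar|/\lambda$, provided $N$ is large in terms of $\varepsilon$ and $n$. The last factor comes from the Calderón–Vaillancourt theorem. The usual calculus avoids it only up to $|\log\hbar|/2\lambda$, where $b\circ\phi^t$ begins to vary on scales below $\hbar^{1/2}$ [Zw, §11.4]. Prouff [Pr] extended the theory to general Weyl–Hörmander metrics.

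The range with the constant $2/3$ also appears in [GHZ], in Hilbert–Schmidt norm, and it is the subject of a note by Guedes Bonthonneau [GB], which we know only through its abstract. The constant itself is therefore not new. What we add, to the best of our knowledge, is an operator norm estimate without any loss, at every order including the first, together with its exact dependence on the order and the proof that it cannot be improved.

Our assumptions are the following.

**(A1)** Either (a) $\partial^\alpha\mathcal H$ is bounded for every $|\alpha|\ge2$; or (b) the set $\Sigma$ below is compact, $|\partial^\alpha\mathcal H|\le C_\alpha\langle z\rangle^{m_0}$ for some $m_0$ and all $\alpha$, and $H$ is essentially self-adjoint on $\mathcal S(\mathbb R^n)$.

**(A2)** There are a nonempty closed invariant set $\Sigma\supset\operatorname{supp}b$ and constants $K\geq1$, $\lambda>0$ such that $\|d\phi^t(z)\|\le Ke^{\lambda|t|}$ for all $z\in\Sigma$, $t\in\mathbb R$.

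For the dependence on $N$ we also assume:

**(A3)** $\Sigma=\mathbb R^{2n}$, and $\mathcal H$, $b$ extend holomorphically to a strip $|\operatorname{Im}z|<\sigma$ on which $d^2\mathcal H$ and $b$ are bounded. We write $|b|_\sigma$ for the supremum of $|b|$ on the strip.

**Remarks.**

1. In case (a), $H$ is essentially self-adjoint and $U(t)$ preserves $\mathcal S(\mathbb R^n)$ [Ro, BR]. Condition (A2) then always holds, with $\Sigma=\mathbb R^{2n}$ and any $\lambda\ge\sup\|d^2\mathcal H\|$. No hyperbolicity is assumed.
2. All $b_j^t$ vanish outside $\Sigma$. In case (b) this is taken as their definition there.
3. The hypotheses of [BGP] imply (A1)–(A3). Their decay conditions on $b$ and $d^3\mathcal H$ are not needed.

Put
$$\mu=\hbar\,e^{3\lambda|t|/2},\qquad T(\hbar)=\frac2{3\lambda}|\log\hbar|,$$
so that $\mu\le1$ means $|t|\le T(\hbar)$.

**Theorem 1.1.** *Assume (A1) and (A2). For $|t|\le T(\hbar)$, $j\ge0$ and $N\ge1$ the following hold, with constants independent of $t$ and $\hbar$.*

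*(1)* $\ \|B_j^t\|\le C_je^{3\lambda j|t|}$ *and* $\|R_N^t\|\le C_N\,\mu^{2N}$.

*(2) If (A3) holds, then, with $C$ independent of $b$, $j$ and $N$,*
$$\|B_j^t\|\le C|b|_\sigma(Cj)^{2j}e^{3\lambda j|t|},\qquad \|R_N^t\|\le|b|_\sigma\,(CN\mu)^{2N}.$$

*(3)* $\ \|R_N^t\|\ge\hbar^{2N}\sup|b_N^t|-C_N\mu^{2N+1}$.

In particular $\|B_t-Op(b\circ\phi^t)\|\le C\hbar^2e^{3\lambda|t|}$ on the whole interval $|t|\le T(\hbar)$.

**Corollary 1.2.** *Assume (A1)–(A3). There are $c,C>0$ such that, for $0\le\tau\le T(\hbar)$ and $N=\lfloor ce^{3\lambda\tau/2}\rfloor$,*
$$\|R_N^t\|\le C|b|_\sigma\exp\big(-ce^{3\lambda\tau/2}\big)\qquad\text{for }|t|\le T(\hbar)-\tau .$$
*Thus the error is $O(e^{-c\hbar^{-\varepsilon}})$ up to time $(1-\varepsilon)T(\hbar)$, and $O(\hbar^\infty)$ up to time $T(\hbar)-\lambda^{-1}\log|\log\hbar|$.*

We turn to optimality. Suppose that $0$ is an equilibrium, that $\lambda$ is a simple eigenvalue of $A=J\nabla^2\mathcal H(0)$, and that the other eigenvalues have smaller real part. Choose $e_\pm$ with $Ae_\pm=\pm\lambda e_\pm$ and $\omega(e_-,e_+)=1$. The strong unstable and stable curves $\gamma_\pm:\mathbb R\to\mathbb R^{2n}$ are parametrized by
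$$\gamma_\pm(0)=0,\qquad\gamma_\pm'(0)=e_\pm,\qquad\phi^s\gamma_\pm(y)=\gamma_\pm(e^{\pm\lambda s}y).$$
Set $\beta=b\circ\gamma_+$ and $\kappa(y)=\frac1{24}\omega(\gamma_-'(y),\gamma_-''(y))$. For $n=1$, $\kappa$ vanishes identically only if the stable curve is straight.

**Theorem 1.3.** *Assume (A1) and (A2) with $\Sigma=\mathbb R^{2n}$, and let $0$ be an equilibrium as above. Suppose that $\kappa\not\equiv0$ and that $\beta$ is not constant. Then for each $N\ge1$ the number $c_N=\sup|\kappa|^N\sup|\beta^{(3N)}|/N!$ is positive, and there are $t_N,\tau_N$ such that*
$$\|R_N^t\|\ge\tfrac12c_N\,\mu^{2N}\qquad\text{for }t_N\le t\le T(\hbar)-\tau_N.$$
*Consequently, for any function $S(\hbar)\ge0$,*
$$\lim_{\hbar\to0}\ \sup_{0\le t\le S(\hbar)}\|R_N^t\|=0\iff T(\hbar)-S(\hbar)\to+\infty .$$
*For the pendulum $\mathcal H=\xi^2/2+\cos x$ with $b=e^{ix/2}$, (A1)–(A3) hold with $K=\lambda=1$, and $c_N\ge(cN)^{2N}$.*

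The obstruction is not peculiar to Weyl's rule. Call a *quantization* any linear map $Q$ from $C_b^\infty(\mathbb R^2)$ to the bounded operators on $L^2(\mathbb R)$ such that $Q(f_i)\to Q(f)$ weakly whenever the sequence $f_i$ is bounded in $C_b^\infty$ and converges pointwise to $f$. Let $\mathcal F$ be the family of pairs
$$\mathcal H=-(x+w)\big(\xi-G(x+w)\big),\qquad b=e^{i(\xi-G(x+w))},$$
where either $G=\arctan$ and $w\in\mathbb R$, or $G(x)=px$ with $|p|\le2$ and $w=0$.

**Theorem 1.4.** *The pairs in $\mathcal F$ satisfy (A1)–(A3) with $\lambda=1$ and common constants. There are $c,t_0,\hbar_0>0$ such that for all $t\ge t_0$, all $\hbar\le\hbar_0$ and every quantization $Q$, which may depend on $\hbar$ and $t$,*
$$\sup_{(\mathcal H,b)\in\mathcal F}\|B_t-Q(b\circ\phi^t)\|\ge c\min(1,\hbar^2e^{3t}).$$

**Remarks.**

1. Theorem 1.4 is a quantitative relative of the Groenewold–van Hove obstruction. It does not exclude longer times for a special flow, or for a quantization adapted to one given flow, such as that of Dyatlov and Zahl [DZ].
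2. Theorem 1.3 shows that the factor $N^{2N}$ is optimal up to $C^N$. We do not prove a lower bound for $\inf_N\|R_N^t\|$ matching Corollary 1.2.
3. That curvature produces Airy-type corrections in phase space goes back to Berry [Be]. Hernández, Ranard and Riedel [HRR] use a related mechanism, with a time-dependent Hamiltonian, to locate a decoherence threshold.
4. The proof of Theorem 1.1 rests on a finite-time Lyapunov norm, in the manner of Pesin theory, but with the exponent $\lambda/2$. Near a curved stable manifold of a surface, its unit balls have width $e^{-\lambda t}$ and length $e^{-\lambda t/2}$. They are short enough to ignore the curvature, and their area exceeds $\hbar$ up to time $T(\hbar)$. The dependence on $N$ comes from Cauchy estimates on shrinking domains, as in [BGP].

## 2. Proofs

Changing the sign of $\mathcal H$ if necessary, we take $t\ge0$. Constants are independent of $t$, $\hbar$ and the base point. They depend on the orders $j,k,l,N$ only when these appear as subscripts. In case (A1b) we multiply $\mathcal H$, in Lemmas 2.1–2.4, by a compactly supported cutoff equal to $1$ near $\Sigma$; this changes neither $b_j^t$ nor $P_kb_j^t$.

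On $[0,t]$ consider the measure $d\nu_t=e^{\lambda(t-s)}ds+\delta_t$, and let $\|\cdot\|_t$ be the norm of $L^2(\nu_t)$. For $z\in\mathbb R^{2n}$ and $v\in\mathbb C^{2n}$ put $M_s=d\phi^s(z)$ and
$$|v|_{t,z}^2=\|M_\cdot v\|_t^2=|M_tv|^2+\int_0^te^{\lambda(t-s)}|M_sv|^2ds .$$

**Lemma 2.1.** *Let $z\in\Sigma$. For $0\le\tau\le t$,*
$$C_1^{-1}e^{\lambda\tau/2}|v|_{t-\tau,z}\le|v|_{t,z}\le C_1e^{\lambda\tau}|v|_{t-\tau,z}.\tag{2.1}$$
*Moreover, if two real linear forms $p\cdot v$ and $q\cdot v$ are bounded by $|v|_{t,z}$, then*
$$|\omega(p,q)|\le Ce^{3\lambda t/2}.\tag{2.2}$$

**Proof.** For $\tau=t$ we have $|v|_{0,z}=|v|$, and (2.1) follows by integrating $K^{-1}e^{-\lambda s}|v|\le|M_sv|\le Ke^{\lambda s}|v|$. In general we apply this case to the last term of
$$|v|_{t,z}^2=e^{\lambda\tau}\int_0^{t-\tau}e^{\lambda(t-\tau-s)}|M_sv|^2ds+|M_{t-\tau}v|^2_{\tau,\phi^{t-\tau}z}.$$

By the Riesz theorem, $p=\int M_s^T\tilde p(s)\,d\nu_t(s)$ with $\|\tilde p\|_t\le1$, and similarly for $q$. Since $M_s$ is symplectic, $M_rJM_s^T=d\phi^{r-s}(\phi^sz)J$, which has norm at most $Ke^{\lambda|r-s|}$. By the Cauchy–Schwarz inequality,
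$$\omega(p,q)^2\le K^2\iint e^{2\lambda|r-s|}d\nu_t\,d\nu_t\le2K^2\int e^{2\lambda r}d\nu_t\int e^{-2\lambda s}d\nu_t\le Ce^{2\lambda t}e^{\lambda t}.\qquad\square$$

Given $t$ and $z\in\Sigma$, write $z_s=\phi^sz$, $A_s=J\nabla^2\mathcal H(z_s)$ and $|v|_{(s)}=|v|_{t-s,z_s}$. The exponent in $\nu_t$ is chosen so that these norms also decrease along the nonlinear flow.

**Lemma 2.2.** *(i) Let $F(s,u)$ be continuous, locally Lipschitz in $u$, and satisfy $|F|\le L|u|^2$ for $0\le s\le t$ and real (or complex) $|u|<r$. There is $\rho_0=\rho_0(K,\lambda,L,r)>0$ with the following property. Every solution of $\dot u=A_su+F(s,u)$ with $|u(s_0)|_{(s_0)}\le\rho_0$ exists on $[s_0,t]$, and*
$$|u(s)|_{(s)}^2+\frac12\int_{s_0}^se^{\lambda(t-s')}|u(s')|^2ds'\le|u(s_0)|_{(s_0)}^2 .$$

*(ii) There is $\rho_1>0$ such that, if $z\in\Sigma$, $z'\in\mathbb R^{2n}$ and $|z'-z|_{t,z}\le\rho_1$, then $\frac12|v|_{t,z}\le|v|_{t,z'}\le2|v|_{t,z}$ for all $v$.*

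**Proof.** (i) Let $E(s)=|u(s)|_{(s)}^2$. If $F=0$, then $E(s)=|u(t)|^2+\int_s^te^{\lambda(t-s')}|u|^2ds'$, so $\dot E=-e^{\lambda(t-s)}|u|^2$. In general, by (2.1),
$$\dot E\le-e^{\lambda(t-s)}|u|^2+2\sqrt E\,|F|_{(s)}\le-e^{\lambda(t-s)}|u|^2\big(1-2C_1L\sqrt E\big).$$
Take $4C_1L\rho_0\le1$ and $2C_1\rho_0\le r$. Then $E$ decreases and $|u|\le C_1\sqrt E\le r/2$, and the claim follows by integration.

(ii) By (i), $u(s)=\phi^sz'-z_s$ satisfies $\|u\|_t\le2\rho_1$ if $\rho_1$ is small. The function $w(s)=d\phi^s(z')v$ solves $\dot w=(A_s+O(|u|))w$. Variation of constants gives
$$|w(s)-M_sv|\le C\int_0^se^{\lambda(s-s')}|u||w|\,ds'\le Ce^{-\lambda(t-s)}\|u\|_t\|w\|_t .$$
The function $s\mapsto e^{-\lambda(t-s)}$ has bounded norm in $L^2(\nu_t)$. Hence $\|w-M_\cdot v\|_t\le C\rho_1\|w\|_t$, and it suffices to take $C\rho_1\le\frac12$. $\square$

For $f\in C_b^\infty$ supported in $\Sigma$ define
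$$\|f\|_{t,l}=\max_{k\le l}\ \sup\big\{|d^kf(z)(v_1,\dots,v_k)|:\ z\in\Sigma,\ v_i\in\mathbb R^{2n},\ |v_i|_{t,z}\le1\big\}.$$

**Lemma 2.3.** *There are $l_0$ and $C$ such that, for $\mu\le1$ and all such $f$,*
$$\sup|f|-C\mu\|f\|_{t,2}\le\|Op(f)\|\le C\|f\|_{t,l_0}.$$

**Proof.** We use Hörmander's $L^2$ theorem [Hö, §18.6] in the uniform version of [De, Theorem 3.2], which reads as follows after rescaling. Let $g_z$ be a measurable field of positive definite quadratic forms, and set $g_z^\sigma(v)=(2\pi\hbar)^{-2}\sup_{g_z(w)=1}\omega(v,w)^2$. Suppose that

- (a) $g_z(z-z')\le C_0^{-1}$ implies $C_0^{-1}g_z\le g_{z'}\le C_0g_z$;
- (b) $g_z\le g_z^\sigma$;
- (c) $g_z\le C_0\,g_{z'}\big(1+g_z^\sigma(z-y)+g_{z'}^\sigma(y-z')\big)^{N_0}$ for all $z,z',y$.

Then $\|Op(f)\|\le C\max_{k\le l_0}\sup_z|d^kf(z)|_{g_z}$, where $C$ and $l_0$ depend only on $n$, $C_0$ and $N_0$.

To construct $g$, define for every $z\in\mathbb R^{2n}$ the norm
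$$\mathcal N_z(v)=\sup_{y\in\Sigma}\frac{|v|_{t,y}}{1+|z-y|_{t,y}} .$$
It dominates $|v|_{t,z}$ when $z\in\Sigma$. Since $|z-z'|_{t,y}\le\mathcal N_z(z-z')(1+|z-y|_{t,y})$, the triangle inequality gives
$$\big(1-\mathcal N_z(z-z')\big)\mathcal N_{z'}\le\mathcal N_z\le\big(1+\mathcal N_z(z-z')\big)\mathcal N_{z'}.\tag{2.3}$$

We claim that (2.2) holds for forms bounded by $\mathcal N_z$. Let $y,y'\in\Sigma$ with $R:=1+|z-y|_{t,y}\ge1+|z-y'|_{t,y'}$. Define $\tau\ge0$ by $e^{\lambda\tau/2}=C'R$ with $C'$ large, and replace $\tau$ by $t$ if $\tau>t$. If $\tau<t$, then (2.1) shows that $|z-y|_{t-\tau,y}$ and $|z-y'|_{t-\tau,y'}$ are at most $\rho_1$. Two applications of Lemma 2.2(ii) give $|v|_{t-\tau,y}\le4|v|_{t-\tau,y'}$. This inequality is trivial if $\tau=t$. By (2.1) again,
$$|v|_{t,y}\le Ce^{\lambda\tau}|v|_{t-\tau,y'}\le Ce^{\lambda\tau/2}|v|_{t,y'}\le CR\,|v|_{t,y'}.$$
Now let $p$ be bounded by $|v|_{t,y}/R$ and $q$ by $|v|_{t,y'}/(1+|z-y'|_{t,y'})$. Both forms are bounded by $C|v|_{t,y'}$, so (2.2) applies to them. The dual unit ball of $\mathcal N_z$ is the closed convex hull of such forms, and the claim follows.

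By John's theorem and the continuity of $\mathcal N_z$, there is a measurable $g_z$ with $C^{-1}\mathcal N_z^2\le g_z\le c\,\mathcal N_z^2$. For small $c$, the claim and $\mu\le1$ give (b). Property (a) follows from (2.3). Next, (2.3) and (b) give
$$g_z\le Cg_{z'}\big(1+g_z^\sigma(z-z')\big).$$
Dualizing, we get $1+g_{z'}^\sigma(z-z')\le C(1+g_z^\sigma(z-z'))^2$. Exchanging $z$ and $z'$ in the last display then yields $g_{z'}\le Cg_z(1+g_z^\sigma(z-z'))^2$. Comparing $g_z$ with $g_y$ by the first bound, and $g_y$ with $g_{z'}$ by the second, we obtain (c) with $N_0=3$. All derivatives of $f$ vanish outside $\Sigma$, so the upper bound is proved.

For the lower bound fix $z\in\Sigma$. We have
$$|f(z+v)-f(z)-df(z)v|\le C\|f\|_{t,2}\,g_z(v)\qquad\text{for all }v .$$
This follows from Taylor's formula and (2.3) if $\mathcal N_z(v)\le\frac12$, and by bounding the three terms separately otherwise. By Williamson's theorem there are linear symplectic coordinates in which $g_z=\sum a_i(x_i^2+\xi_i^2)$, and the claim gives $a_i\le Ce^{3\lambda t/2}$. Let $\varphi$ be the Gaussian state whose Wigner function at $z+v$ is $(\pi\hbar)^{-n}e^{-|v|^2/\hbar}$ in these coordinates. Integrating against it gives $|\langle Op(f)\varphi,\varphi\rangle-f(z)|\le C\mu\|f\|_{t,2}$. $\square$

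We now estimate the coefficients in these norms.

**Lemma 2.4.** *For all $t\ge0$, $j,l\ge0$ and $k\ge1$,*
$$\|b_j^t\|_{t,l}\le\Gamma_{j,l}\,e^{3\lambda jt},\qquad\|P_kb_j^t\|_{t,l}\le\Gamma_{j,k,l}\,e^{(3j+2k+1)\lambda t}.$$
*Under (A3) one can take $\Gamma_{j,l}=|b|_\sigma C^{j+l}\,l!\,j^{2j}$ and $\Gamma_{j,k,l}=|b|_\sigma C^{j+k+l}\,l!\,(j+k)^{2(j+k)}$.*

**Proof.** Fix $t$ and $z\in\Sigma$, and pass to the moving frame:
$$\mathcal H_s(v)=\mathcal H(z_s+v)-\mathcal H(z_s)-\nabla\mathcal H(z_s)\cdot v,\qquad f_j^s(v)=b_j^{t-s}(z_s+v).$$
Let $P_k^s$ be the operator $P_k$ built from $\mathcal H_s$. Then
$$-\partial_sf_j^s=\sum_{k=0}^jP_k^sf_{j-k}^s,\qquad f_0^t=b(z_t+\cdot),\qquad f_j^t=0\quad(j\ge1).\tag{2.4}$$
If $u$ solves $\dot u=J\nabla\mathcal H_{s'}(u)$ with $u(s)=v$, it follows that
$$f_0^s(v)=f_0^t(u(t)),\qquad f_j^s(v)=\sum_{k=1}^j\int_s^t\big(P_k^{s'}f_{j-k}^{s'}\big)(u(s'))\,ds'.\tag{2.5}$$

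Assume (A3) first. Then $\mathcal H_s$ and $f_0^t$ are holomorphic and uniformly bounded on a fixed complex ball $|v|<2r$, and Lemma 2.2(i) applies on $|v|<r$. Put $D_s(\rho)=\{v\in\mathbb C^{2n}:|v|_{(s)}<\rho\}$. For $\rho\le\rho_0$ and $s\le s'$, the flow maps $D_s(\rho)$ into $D_{s'}(\rho)$. Hence (2.5) extends $f_j^s$ holomorphically to $D_s(\rho_0)$, and $|f_0^s|\le|b|_\sigma$ there.

By (2.1), $D_s(\rho+d)$ contains the Euclidean ball of radius $de^{-\lambda(t-s)}/C_1$ around each point of $D_s(\rho)$. Cauchy's inequalities for $\mathcal H_s$ and $f$ therefore give, for $\rho+d\le\rho_0$ and $k\ge1$,
$$\sup_{D_s(\rho)}|P_k^sf|\le(2k+1)!\,\big(C_2e^{\lambda(t-s)}/d\big)^{2k+1}\sup_{D_s(\rho+d)}|f|.\tag{2.6}$$

We prove by induction on $j$ that, for a large constant $E$ and all $0<\delta<1$,
$$\sup_{D_s((1-\delta)\rho_0)}|f_j^s|\le|b|_\sigma E^jj^{2j}\delta^{-3j}e^{3\lambda j(t-s)}.\tag{2.7}$$
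In the $k$-th term of (2.5), use (2.6) with $d=\delta\rho_0k/j$. Then use (2.7) for $j-k$ with $\delta(j-k)/j$ in place of $\delta$, or the bound on $f_0$ if $k=j$. We have
$$2k+1\le3k,\qquad(2k+1)!\le(3k)^{2k+1},\qquad\Big(\frac j{j-k}\Big)^{3(j-k)}\le e^{3k}.$$
The time integral is at most $e^{3\lambda j(t-s)}/(3\lambda j)$, and $j^{2k}(j-k)^{2(j-k)}\le j^{2j}$. So this term is at most the right side of (2.7) multiplied by
$$(3\lambda)^{-1}e^{3k}(3C_2/\rho_0)^{2k+1}E^{-k}.$$
For large $E$ these factors sum to at most $1$, which proves (2.7).

Now take $s=0$ and $\delta=\frac12$, apply (2.6) with $\rho=d=\rho_0/4$, and use Cauchy's inequalities at the centre of $D_0(\rho_0/4)$. This gives both estimates under (A3).

In the smooth case fix $j,k,l$ and put $m=3j+2k+1+l$. Since $\mathcal H_s=O(|v|^2)$, (2.4) is a closed linear system of ordinary differential equations for the Taylor coefficients at $0$ of the $f_i^s$, $i\le j$, of degree at most $m-3i$. This system and its final data involve only the Taylor polynomials of degree $m+1$ of $\mathcal H_s$ and $f_0^t$. We may therefore replace these two functions by their Taylor polynomials without changing the derivatives to be estimated. The polynomials are bounded on the complex unit ball uniformly in $s,t,z$, and $A_s$ is unchanged. The preceding argument applies to them, with constants depending on $m$. $\square$

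By (2.1), ordinary derivatives satisfy
$$\sup|\partial^\alpha b_j^t|\le C_1^{|\alpha|}\Gamma_{j,|\alpha|}\,e^{(3j+|\alpha|)\lambda t}.\tag{2.8}$$
This cruder bound suffices for the nonlocal part of the commutator.

**Lemma 2.5.** *There is an integer $p\ge1$ such that, for $k\ge1$ and $f\in C_b^\infty$ supported in $\Sigma$,*
$$\Big\|\frac i\hbar[H,Op(f)]-\sum_{i<k}\hbar^{2i}Op(P_if)\Big\|\le C_k\hbar^{2k}\max_{|\alpha|\le2k+1+p}\sup|\partial^\alpha f| .$$
*Under (A3) one can take $C_k=C^k$.*

**Proof.** Let $\#_\theta$ be the Moyal product with Planck constant $\theta$, and put $m_0=0$ in case (A1a). The product estimate and the Calderón–Vaillancourt theorem [Zw, Chapter 4] provide $p$ such that, uniformly for $|\theta|\le\hbar\le1$,
$$\|Op(a\,\#_\theta\,a')\|\le C\max_{|\alpha|\le p}\sup\langle z\rangle^{-m_0}|\partial^\alpha a|\cdot\max_{|\alpha|\le p}\sup\langle z\rangle^{m_0}|\partial^\alpha a'| .$$
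The commutator term has the symbol $\frac i\hbar(\mathcal H\#_\hbar f-\mathcal H\#_{-\hbar}f)$. Apply Taylor's formula in $\theta$ with remainder of order $m=2k+1$. The derivative $\partial_\theta^m(\mathcal H\#_\theta f)$ equals $(2i)^{-m}$ times a sum of $(2n)^m$ terms $\pm\partial^\alpha\mathcal H\,\#_\theta\,\partial^{\alpha'}f$ with $|\alpha|=|\alpha'|=m$. We can thus take
$$C_k=\frac{Cn^m}{m!}\max_{m\le|\alpha|\le m+p}\sup\langle z\rangle^{-m_0}|\partial^\alpha\mathcal H| .$$
Under (A3) this is at most $C^k$ by Cauchy's inequalities. $\square$

**Proof of Theorem 1.1.** The bounds on $B_j^t$ follow from Lemmas 2.3 and 2.4. Put
$$f^t=\sum_{j<N}\hbar^{2j}b_j^t,\qquad\mathcal E^t=\frac i\hbar[H,Op(f^t)]-Op(\partial_tf^t).$$
Apply Lemma 2.5 to each $b_j^t$ with $k=N+p-j$. The terms $\hbar^{2(i+j)}P_ib_j^t$ with $i+j<N$ cancel against $\partial_tf^t$. Two kinds of terms remain.

The first are the operators $\hbar^{2(i+j)}Op(P_ib_j^t)$ with $j<N\le i+j<N+p$. Here $i\ge1$, so $3j+2i+1\le3(i+j)$. By Lemmas 2.3 and 2.4, each has norm at most $C\Gamma_{j,i,l_0}\mu^{2(i+j)}$.

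The second are the $N$ remainders from Lemma 2.5. Here $k\ge p+1$, so $3j+2k+1+p\le3(N+p)$. By (2.8), each has norm at most $C_kC_1^{2k+1+p}\Gamma_{j,2k+1+p}\,\mu^{2(N+p)}$.

Since $\mu\le1$, we get $\|\mathcal E^t\|\le C_N\mu^{2N}$. Under (A3) there are $N(p+1)$ terms, each with a constant at most $|b|_\sigma C^N(N+p)^{2(N+p)}$. As $p$ is fixed, we can then take $C_N=|b|_\sigma(CN)^{2N}$.

Differentiating $U(t-s)Op(f^s)U(s-t)$ in $s$ gives
$$R_N^t=\int_0^tU(t-s)\,\mathcal E^s\,U(s-t)\,ds .$$
The differentiation is legitimate on $\mathcal S(\mathbb R^n)$: in case (a) because $U(t)$ preserves this space, and in case (b) because $f^s\in C_0^\infty$. Since $\int_0^t\hbar^{2N}e^{3\lambda Ns}ds\le\mu^{2N}/3\lambda$, assertions (1) and (2) follow.

For (3), write $R_N^t=\hbar^{2N}B_N^t+R_{N+1}^t$, and use (1), Lemma 2.4 and the lower bound in Lemma 2.3. $\square$

**Proof of Corollary 1.2.** Here $\mu\le e^{-3\lambda\tau/2}$. With $c=1/(eC)$ and $C$ as in Theorem 1.1(2), we get $(CN\mu)^{2N}\le e^{-2N}$. If $N=0$, use $\|B_t\|\le C|b|_\sigma$. $\square$

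We now assume the hypotheses of Theorem 1.3. Differentiating the variational equation and using (A2) gives $|d^k\phi^t|\le C_ke^{k\lambda|t|}$ for $k\ge1$. The curves $\gamma_\pm$ are then the limits
$$\gamma_\pm(y)=\lim_{\tau\to\infty}\phi^{\pm\tau}(e^{-\lambda\tau}ye_\pm).\tag{2.9}$$
Indeed, $\phi^{\pm r}(e^{-\lambda(\tau+r)}ye_\pm)=e^{-\lambda\tau}ye_\pm+O(e^{-2\lambda\tau}y^2)$ uniformly in $r\ge0$, and $\phi^{\pm\tau}$ has Lipschitz constant $Ke^{\lambda\tau}$. The $y$-derivatives of each positive order are uniformly bounded. So $\gamma_\pm$ are smooth, and $\kappa$ and all $\beta^{(m)}$ are bounded.

Put $y_s=e^{-\lambda s}y$ and $\ell_y(u)=\omega(\gamma_-'(y),u)$. Since $\phi^s$ is symplectic,
$$\ell_{y_s}\big(e^{-\lambda s}d\phi^s(\gamma_-(y))u\big)=\ell_y(u).\tag{2.10}$$

**Lemma 2.6.** *For all $j\ge0$ and $y\in\mathbb R$, locally uniformly in $u$ together with all derivatives,*
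$$\lim_{t\to\infty}e^{-3\lambda jt}\,b_j^t\big(\gamma_-(y)+e^{-\lambda t}u\big)=\frac{\kappa(y)^j}{j!}\,\beta^{(3j)}(\ell_y(u)).$$

**Proof.** By (2.8) it is enough to prove pointwise convergence.

Let $j=0$. The vector $w(t)=e^{-\lambda t}d\phi^t(\gamma_-(y))u$ is bounded. For fixed $\tau$ we have $w(t)=e^{\tau(A-\lambda)}w(t-\tau)+o(1)$ as $t\to\infty$. Moreover $e^{\tau(A-\lambda)}\to\omega(e_-,\cdot)e_+$ as $\tau\to\infty$, and $\omega(e_-,w(t))\to\ell_y(u)$ by (2.10). Hence $w(t)\to\ell_y(u)e_+$. Taylor's formula gives
$$\phi^{t-\tau}\big(\gamma_-(y)+e^{-\lambda t}u\big)=\gamma_-(y_{t-\tau})+e^{-\lambda\tau}w(t-\tau)+O(e^{-2\lambda\tau}).$$
Apply $\phi^\tau$, let $t\to\infty$, and then let $\tau\to\infty$. By (2.9), $\phi^t(\gamma_-(y)+e^{-\lambda t}u)\to\gamma_+(\ell_y(u))$, which settles this case.

For the induction step, differentiate $\nabla\mathcal H(\gamma_-)=\lambda yJ\gamma_-'$ once and twice in $y$. Pair the first result with $\gamma_-''$ and the second with $\gamma_-'$, and subtract. This yields
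$$-\tfrac1{24}\,d^3\mathcal H(\gamma_-)(\gamma_-',\gamma_-',\gamma_-')=\lambda(3\kappa+y\kappa').$$
Therefore, at the point $\gamma_-(y)$, the operator $P_1$ with frozen coefficients maps $F\circ\ell_y$ to $\lambda(3\kappa+y\kappa')\,F'''\circ\ell_y$.

Evaluate (1.1) at $\gamma_-(y)+e^{-\lambda t}u$ and multiply by $e^{-3\lambda jt}$. By Lemma 2.4, the $k$-th integrand is $O(e^{-3\lambda js}e^{-(k-1)\lambda(t-s)})$. Dominated convergence applies, and only $k=1$ contributes. For fixed $s$,
$$\phi^s\big(\gamma_-(y)+e^{-\lambda t}u\big)=\gamma_-(y_s)+e^{-\lambda(t-s)}\big(e^{-\lambda s}d\phi^s(\gamma_-(y))u+o(1)\big).$$
By the induction hypothesis and (2.10), the integrand with $k=1$ tends to
$$e^{-3\lambda js}\lambda\big(3\kappa(y_s)+y_s\kappa'(y_s)\big)\frac{\kappa(y_s)^{j-1}}{(j-1)!}\,\beta^{(3j)}(\ell_y(u))=-\frac d{ds}\,\frac{(e^{-3\lambda s}\kappa(y_s))^j}{j!}\,\beta^{(3j)}(\ell_y(u)).$$
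Integration over $(0,\infty)$ completes the proof. $\square$

**Proof of Theorem 1.3.** A bounded nonconstant function is not a polynomial, so $c_N>0$. The form $\ell_y$ is nonzero when $\kappa(y)\ne0$. Hence Lemma 2.6 gives
$$\liminf_{t\to\infty}e^{-3\lambda Nt}\sup|b_N^t|\ge c_N .$$
The lower bound now follows from Theorem 1.1(3), once $t$ is large and $\mu$ is small.

If $T-S\to+\infty$, the error tends to $0$ by Theorem 1.1(1). Otherwise $T-S\le M$ along a sequence $\hbar\to0$. The lower bound at $t=T-\max(M,\tau_N)$ then shows that the error does not tend to $0$.

For the pendulum $\|d^2\mathcal H\|\le1$ on $\mathbb R^2$, so $K=\lambda=1$. The origin has exponents $\pm1$, and the separatrices $\xi=\pm2\sin(x/2)$ are not straight. With $e_+=(1,1)$, the $x$-component of $\gamma_+$ is $4\arctan(y/4)$, so $\beta(y)=(4+iy)/(4-iy)$. Thus $|\beta^{(3N)}(0)|=2\cdot4^{-3N}(3N)!$, and $(3N)!/N!\ge N^{2N}$. $\square$

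**Proof of Theorem 1.4.** Put $\eta=\xi-G(x+w)$, $\Lambda=e^t$ and $\delta=\hbar\Lambda$, so that $\mu^2=\Lambda\delta^2$. The flow is $(x+w,\eta)\mapsto(\Lambda^{-1}(x+w),\Lambda\eta)$. These coordinates are uniformly bi-Lipschitz, which gives (A2). Conditions (A1) and (A3) are immediate with $\sigma=\frac12$.

For $f\in C_b^\infty(\mathbb R)$ let $W(f)=Op(e^{i\Lambda\xi}f(x))$. Then $W(f)\varphi(x)=f(x+\delta/2)\varphi(x+\delta)$, so $\|W(f)\|=\sup|f|$. Conjugation by $\exp(\frac i\hbar\int^xG(y+w)\,dy)$ turns $\hat\eta=Op(\eta)$ into $Op(\xi)$, and $H$ into a generator of dilations. It follows that
$$U(t)e^{i\hat\eta}U(-t)=e^{i\Lambda\hat\eta}=W\big(e^{-i\Lambda G_\delta(\cdot+w)}\big),\qquad G_\delta(x)=\frac1\delta\int_{-\delta/2}^{\delta/2}G(x+y)\,dy .$$
The case $\Lambda=1$ shows that $\|B-e^{i\hat\eta}\|\le C\hbar^2$. Hence
$$B_t=W\big(e^{-i\Lambda G_\delta(\cdot+w)}\big)+O(\hbar^2).$$
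For linear $G$ there is no error, and $G_\delta=G$.

Let $\varepsilon$ be the supremum in the theorem, and set $E(f)=Q(e^{i\Lambda\xi}f(x))-W(f)$. The pairs with linear $G$ give
$$\|E(e^{ikx})\|\le\varepsilon\qquad\text{for }|k|\le2\Lambda.\tag{2.11}$$
From now on $G=\arctan$, $f=e^{-i\Lambda G}$ and $\tilde f=e^{-i\Lambda G_\delta}$. The remaining pairs give
$$\big\|E(f(\cdot+w))-W\big((\tilde f-f)(\cdot+w)\big)\big\|\le\varepsilon+C\hbar^2\qquad\text{for all }w.\tag{2.12}$$

We compare (2.11) and (2.12) by writing one function as a superposition of both kinds of waves. Let $\psi\in\mathcal S(\mathbb R)$ have its spectrum in $[\Lambda/4,2\Lambda]$, and put $F=\int\psi(w)f(\cdot+w)\,dw$. Then $\hat F(k)=\hat\psi(-k)\widehat{f'}(k)/(ik)$ is continuous, and
$$\frac1{2\pi}\int|\hat F|\le\frac4\Lambda\|\psi\|_2\|f'\|_2=4\|\psi\|_2\|G'\|_2 .$$
The continuity of $Q$ allows us to pass $E$ through both integral representations of $F$, by Riemann sums. So (2.11) gives $\|E(F)\|\le C\varepsilon\|\psi\|_2$. Integrating (2.12) against $\psi$, and evaluating the argument of $W$ at $x=0$, we obtain
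$$\Big|\int\psi\,(\tilde f-f)\Big|\le C(\varepsilon+\hbar^2)\big(\|\psi\|_1+\|\psi\|_2\big).\tag{2.13}$$

Fix $0\le\chi\in C_0^\infty(0,\frac12)$ equal to $1$ on $I=[\frac18,\frac38]$, and $m\in C_0^\infty(\frac14,2)$ equal to $1$ on $[\frac12,1]$. Take $\psi=m(-i\partial_x/\Lambda)(\chi e^{i\Lambda G})$. Its $L^1$ and $L^2$ norms are bounded. With $\check m$ the inverse Fourier transform of $m$,
$$\psi(x)=\int\check m(y)\,\chi(x-y/\Lambda)\,e^{i\Lambda G(x-y/\Lambda)}dy .$$
Since $m(G')=1$ on $\operatorname{supp}\chi$, Taylor's formula gives $\|\psi-\chi e^{i\Lambda G}\|_1\le C/\Lambda$.

Put $\theta=\Lambda(G-G_\delta)$. Then $\sup|\theta|\le C\mu^2$, so $\sup|\tilde f-f|\le C\min(1,\mu^2)$ and
$$\int\psi\,(\tilde f-f)=\int\chi\,(e^{i\theta}-1)+O\big(\Lambda^{-1}\min(1,\mu^2)\big).\tag{2.14}$$
A direct computation gives
$$G'(x)-\frac{G'(x+y)+G'(x-y)}2=\frac{y^2(1-3x^2+y^2)}{(1+x^2)(1+(x+y)^2)(1+(x-y)^2)} .$$
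For $|x|\le\frac12$ this is comparable to $\min(1,y^2)$. Hence $\theta(0)=0$, and on $[0,\frac12]$ the derivative $\theta'$ is comparable to $\Theta=\min(\Lambda,\mu^2)$.

If $\Theta$ is below a small constant, then $\int\chi\sin\theta\ge c\Theta$. Otherwise $\theta(I)$ is an interval of length at least $c\Theta$, and a change of variable gives $\int_I(1-\cos\theta)\ge c$. In both cases $|\int\chi(e^{i\theta}-1)|\ge c\min(1,\mu^2)$. With (2.13) and (2.14),
$$(c-C/\Lambda)\min(1,\mu^2)\le C(\varepsilon+\hbar^2).$$
Finally $\hbar^2\le\max(\hbar^2,\Lambda^{-3})\min(1,\mu^2)$. For $t_0$ large and $\hbar_0$ small, it follows that $\varepsilon\ge c\min(1,\mu^2)$. $\square$
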